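\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\step}[1]{\par\smallskip\noindent\textit{\textbf{Step #1.}}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Eo}{\mathcal E}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\init}{\mathrm{in}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\weight}[1]{\langle #1\rangle}
\DeclareMathOperator{\divg}{div}

\title[Fractional Keller-Segel Equation]{Fractional Keller-Segel Equation: Absence of Critical Mass and Sharp Concentration Rate}
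\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
\partial_t\rho=\Delta^{\frac\al2}\rho+\lambda\divg((K*\rho)\rho),\qquad K=\frac{x}{|x|^\be},\qquad 0<\al<2 .
\]
In the \textit{fair competition} case $\be=\al$, global existence in dimension $d\ge2$ was known for small mass. We prove that there is no critical mass. In every dimension, solutions of arbitrary mass $M_0$ are global and bounded for positive times, even for measure data, and they are unique for integrable data. They satisfy $\|\rho(t)\|_{L^\infty}\le CM_0e^{d\kappa'\lambda M_0}t^{-d/\al}$ for every $\kappa'$ larger than an explicit constant $\kappa$, which is optimal when $\al\le d$. When $\al<\be<2$ and $\be\le d$, concentrated radial solutions of any mass develop a Dirac mass.
\end{abstract}

\maketitle

\section{Introduction}

In the Keller-Segel model of chemotaxis, cells diffuse and attract each other, and the first question is which effect prevails. If the cells can make long jumps, their diffusion is described by a fractional Laplacian \cite{Es,BC}. We study the resulting equation in the form considered by Lafleche and Salem \cite{LS}. For $d\ge1$, $(\al,\be)\in(0,2)^2$ and $\lambda>0$, it reads
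\begin{equation}\label{FKS}\tag{FKS}
\partial_t\rho=\Delta^{\frac\al2}\rho+\lambda\divg((K*\rho)\rho),\qquad K(x):=\frac{x}{|x|^\be},
\end{equation}
with $K(0):=0$. The operator $I:=\Delta^{\frac\al2}$ has symbol $-|\xi|^\al$, that is
\[
Iu(x)=c_{d,\al}\,\mathrm{p.v.}\!\int_{\R^d}\frac{u(y)-u(x)}{|x-y|^{d+\al}}\dd y,\qquad
c_{d,\al}=\frac{\al\,2^{\al-1}\,\Gamma(\frac{d+\al}2)}{\pi^{d/2}\,\Gamma(1-\frac\al2)} .
\]
If $\rho$ is a solution of mass $M_0$ and $L>0$, then
\begin{equation}\label{scaling}
L^d\rho(L^\al t,Lx)\ \text{ is a solution of mass $M_0$, with $\lambda$ replaced by }\lambda L^{\al-\be}.
\end{equation}
This separates the \textit{diffusion dominated} case $\be<\al$, the \textit{fair competition} case $\be=\al$ and the \textit{aggregation dominated} case $\be>\al$.

The model example of fair competition is the classical equation $\al=\be=d=2$. It has a critical mass: solutions are global if $\lambda M_0<4$ and blow up if $\lambda M_0>4$, see \cite{BDP}, and \cite{BM} for measure data. For $\al<2$, early results are in \cite{BW}. Assuming $\be<d$ and $\al+\be>1$, \cite[Theorem 1]{LS} gives global well-posedness for weighted $L^1$ data when $\be<\al$. When $\be=\al$, it requires in addition finite entropy and a smallness condition $\lambda M_0<C_{\be,d}$. Small mass is also assumed in \cite{LR}, for $\al=1$ and a kernel behaving like $x/|x|$ at the origin, and in the study \cite{Sa} of the particle system when $\be=\al$. For $\be=\al>1$, the stable stochastic equation with the frozen drift $-\lambda K$ does have a threshold: it has no weak solution issued from the origin if $\lambda$ is large \cite{KY}. For $\be>\al$, blow-up is proved in \cite{BKL} when $\be=1$ and in \cite[Theorem 3]{LS} when $\be\ge1$. For $\be<\al=2$, radial solutions concentrate at a scale which is a power of the diffusivity \cite{KKL}.

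The large data results that we know in the fair competition case with $\al<2$ are one dimensional. There, a primitive of $\rho$ solves a transport equation with critical dissipation, to which the moduli of continuity of Kiselev, Nazarov and Volberg \cite{KNV} apply. For $\al=1$ this is the critical Burgers equation \cite{KNS}. Burczak and Granero-Belinch\'on \cite{BG} used this link to disprove, on the circle, the blow-up conjectured in \cite{BC}. For $\al<1$ it is the equation treated, for Sobolev data, by Dong and Li \cite{DL}. No such reduction is available when $d\ge2$. To our knowledge, whether large masses blow up was then open for every $\al=\be<2$.

\section{Main Results}

We denote by $\M$ the set of finite nonnegative measures on $\R^d$, and by $\M_k$ those which integrate $\weight{x}^k$, where $\weight x=\sqrt{1+|x|^2}$. Balls are open, $B_r=B(0,r)$, $\hat x=x/|x|$, and $\omega_d$ is the area of the unit sphere. We fix a smooth radial $\chi$ with $\ind_{B_1}\le\chi\le\ind_{B_2}$ and set $\chi_R=\chi(\cdot/R)$. Unless otherwise indicated, constants $c,C>0$ depend only on $d,\al,\be$. The constant which governs our results is
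\begin{equation}\label{kappa}
\kappa:=\frac{\al}{c_{d,\al}\,\omega_d}=\frac{\Gamma(\frac d2)\,\Gamma(1-\frac\al2)}{2^\al\,\Gamma(\frac{d+\al}2)} .
\end{equation}
Its inverse is the rate at which the $\al$-stable process generated by $I$ makes jumps longer than $1$.

For a test function $\varphi$, let $H_\varphi(x,y):=K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))$. This function is continuous, and it is bounded if $\be\ge1$. We set
\begin{align*}
N_\varphi(\rho)&:=\frac12\iint H_\varphi(x,y)\,\rho(\mathrm dx)\rho(\mathrm dy)&&\text{if }\be>1,\\
N_\varphi(\rho)&:=\int\nabla\varphi\cdot(K*\rho)\,\rho,\quad\text{with }\ K*\rho:=\lim_{R\to\infty}(\chi_RK)*\rho,&&\text{if }\be\le1 .
\end{align*}
The two expressions agree when $\be=1$.

\begin{definition}
A weak solution of \eqref{FKS} on $[0,T)$ is a narrowly continuous curve $\rho:[0,T)\to\M$ of constant mass $M_0>0$ such that, for all $\varphi\in C_c^\infty$ and $t<T$,
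\begin{equation}\label{weak}
\int\varphi\,\rho(t)=\int\varphi\,\rho^\init+\int_0^t\Big(\int I\varphi\,\rho(s)-\lambda N_\varphi(\rho(s))\Big)\dd s .
\end{equation}
If $\be<1$, we require that the limit $(K*\rho(t))(0)$ exist for every $t$ and be locally bounded on $[0,T)$. The solution is global if $T=\infty$.
\end{definition}

When $\be\le1$, dominated convergence (see \eqref{holder} below) shows that the limit then exists at every point, and
\begin{equation}\label{incr}
K*\rho(x)=K*\rho(0)+\int\big(K(x-y)+K(y)\big)\rho(\mathrm dy).
\end{equation}
If $\rho\in\M_{1-\be}$, this is the usual convolution. The definition assumes no regularity and allows atoms.

Our first result removes the smallness condition from \cite[Theorem 1]{LS}. It also removes the entropy assumption and the restrictions $\al+\be>1$ and $\be<d$.

\begin{theorem}\label{thm1}
Let $d\ge1$, $0<\be\le\al<2$, $\lambda>0$, and let $\rho^\init\in\M_{(1-\be)_+}$ have any mass $M_0>0$. Then \eqref{FKS} has a global weak solution, and every weak solution on $[0,T)$ belongs to $L^\infty((\tau,T)\times\R^d)$ for all $\tau>0$.

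\noindent$\bullet$ When $\be<\al$ or $\be=\al\le1$, the weak solution is unique.

\noindent$\bullet$ When $\be=\al>1$, there is $m_*=m_*(d,\al)>0$ such that the weak solution is unique if $\lambda\rho^\init(\{x\})<m_*$ for all $x$. In particular it is unique for every $\rho^\init\in L^1$.
\end{theorem}

The bounds are the following.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, let $\rho$ be any weak solution and $t>0$.

\noindent$\bullet$ When $\be<\al$,
\begin{equation}\label{sub}
\|\rho(t)\|_{L^\infty}\le CM_0\big(t^{-\frac d\al}+(\lambda M_0)^{\frac d{\al-\be}}\big).
\end{equation}

\noindent$\bullet$ When $\be=\al$, for every $\kappa'>\kappa$ there is $C=C(d,\al,\kappa')$ such that
\begin{align}
\|\rho(t)\|_{L^\infty}&\le CM_0\,e^{d\kappa'\lambda M_0}\,t^{-\frac d\al},\label{crit}\\
\rho(t,B(x,r))&\le\Big(M_0-\frac1{\kappa'\lambda}\ln\frac{t^{1/\al}}r\Big)_++\frac C\lambda\qquad\text{for all }x\in\R^d,\ r>0.\label{balls}
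\end{align}
\end{theorem}

Here is the heuristic reason why no critical mass appears. Let $m(r)$ be the mass in $B_r$, and suppose that most of it lies near the centre. Jumps carry mass out of $B_r$ at rate $\kappa^{-1}r^{-\al}m$, however concentrated the cluster is. This has no analogue for the Laplacian. The drift brings mass in at rate $\lambda r^{1-\al}m\,\partial_rm$. Both rates are proportional to $m$, so $m$ can only grow where $r\partial_rm>1/(\kappa\lambda)$. Shrinking a cluster by a factor $e$ therefore leaves a mass $1/(\kappa\lambda)$ behind, and the collapse stops after $\kappa\lambda M_0$ such steps.

The proof is a first contact argument with a logarithmic barrier, an idea that we take from \cite{KNV}. We apply it to the mass of balls with arbitrary centre and radius. For radial solutions and the Newtonian kernel, a comparison argument for the mass of centred balls was used in \cite{BKZ}. The main point here is Lemma~\ref{geom}. It says that at a contact point, the centre of the ball is the position from which a particle attracts the most, relative to its rate of escape.

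Finally, both the constant $\kappa$ and the condition $\be\le\al$ are optimal.

\begin{theorem}\label{thm3}
Let $(\al,\be)\in(0,2)^2$ with $\be\le d$, and let $\rho$ be a global radial weak solution.

\noindent$\bullet$ When $\be=\al$ and $\rho^\init=M_0\delta_0$, then for every $s\ge0$, as $\lambda M_0\to\infty$,
\begin{equation}\label{law}
\frac{\rho\big(t,B(0,t^{1/\al}e^{-s\kappa\lambda M_0})\big)}{M_0}\to(1-s)_+,\qquad
\frac1{\lambda M_0}\ln\frac{t^{d/\al}\|\rho(t)\|_{L^\infty}}{M_0}\to d\kappa,
\end{equation}
uniformly with respect to $t>0$ and to the solution.

\noindent$\bullet$ When $\be>\al$, there is $c>0$ with the following property. If $\rho^\init$ is supported in the centred ball of radius $c(\lambda M_0)^{1/(\be-\al)}$, then $\rho(t,\{0\})>0$ for a set of times of positive measure.
\end{theorem}

Such radial solutions exist by Proposition~\ref{exist}. By \eqref{law}, a large Dirac mass spreads so that $\ln(t^{1/\al}/|x|)$ is asymptotically uniformly distributed on $[0,\kappa\lambda M_0]$. The second part follows the moment method of \cite{BKL,LS}. We include it because it also covers $\be<1$.

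\begin{remark}
For $d\ge2$ and $(\al,\be)\in(0,2)^2$, these results decide the question of blow-up: all solutions are bounded for positive times if and only if $\be\le\al$. We do not prove uniqueness when $\be=\al>1$ and $\rho^\init$ has a large atom, although every solution then obeys Theorem~\ref{thm2}. Nor do we prove Theorem~\ref{thm3} when $d=1<\be$.
\end{remark}

\section{Proof of Theorem~\ref{thm1} and Theorem~\ref{thm2}}

\subsection{A priori estimates}

We call \textit{truncation} of $K$ a kernel $\tilde K=\vartheta K$, where $\vartheta$ is smooth and even, $0\le\vartheta\le1$ and $|x||\nabla\vartheta|\le6\|\nabla\chi\|_{L^\infty}$. Truncations are odd and satisfy $|\tilde K|\le|x|^{1-\be}$ and $|\nabla\tilde K|\le C|x|^{-\be}$. Using the first bound if $|x-y|\ge|x|/2$ and the second otherwise, we get
\begin{equation}\label{holder}
|\tilde K(x)-\tilde K(y)|\le C|x-y|^{1-\be}\qquad\text{if }\be\le1 .
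\end{equation}
If $\tilde K$ is a truncation, so is $r^{\be-1}\tilde K(r\,\cdot)$ for every $r>0$.

For $\e\in(0,1/2)$, let $K_\e=\chi_{1/\e}(1-\chi_\e)K\in C_c^\infty$ and consider
\begin{equation}\label{reg}
\partial_t\rho_\e=I\rho_\e+\lambda\divg((K_\e*\rho_\e)\rho_\e).
\end{equation}
The initial datum is the convolution of $\rho^\init$ with a radial mollifier supported in $B_\e$. This is a standard McKean-Vlasov equation with additive noise, whose drift is bounded together with all its derivatives. It has a unique global solution, which is nonnegative, has mass $M_0$, and lies in $C^1([0,\infty),W^{k,1})$ for every $k$. We look for estimates independent of $\e$.

In the next two lemmas $\be=\al$. For $\delta\in(0,1/2)$, define
\[
\phi(y):=\begin{cases}1&\text{if }|y|\le1,\\ \big(1-\frac{|y|-1}\delta\big)_+^2&\text{if }|y|>1,\end{cases}
\qquad
D(z):=c_{d,\al}\int\frac{1-\phi(w)}{|w-z|^{d+\al}}\dd w\quad\text{for }|z|<1 .
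\]
Thus $D=-I\phi$ in $B_1$. The corner of $\phi$ on the unit sphere is deliberate. When $\al>1$ it makes $D$ as singular as $K$.

\begin{lem}[Attraction versus escape]\label{geom}
We have $\kappa D\ge1/3$ on $B_1$. Moreover, for every $\eta>0$ there is $\delta=\delta(d,\al,\eta)$ with the following property. If $\nu$ is a probability measure on $\{1\le|y|\le1+\delta\}$ such that $\int\hat y\,\nu(\mathrm dy)=0$, then
\begin{equation}\label{eq:geom}
\int\hat y\cdot K(y-z)\,\nu(\mathrm dy)\le(1+\eta)\,\kappa D(z)\qquad\text{for all }z\in B_1 .
\end{equation}
\end{lem}

\begin{proof}
Write $P=1+|z|^2$, $Q=1-|z|^2$ and $h=1-|z|$.

\step{1. The escape rate} Let $L(n)$ be the distance from $z$ to $\partial B_{1+\delta}$ in the direction $n$. By the intersecting chords theorem, $L(n)L(-n)=(1+\delta)^2-|z|^2\le Q+3\delta$. Hence $L(n)^{-\al}+L(-n)^{-\al}\ge2(Q+3\delta)^{-\al/2}$, and polar coordinates around $z$ give
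\begin{equation}\label{escape}
\kappa D(z)\ge\frac{\kappa\,c_{d,\al}}\al\int_{\mathbb S^{d-1}}L(n)^{-\al}\dd n\ge(Q+3\delta)^{-\frac\al2}\ge\frac13 .
\end{equation}

\step{2. An inequality on the sphere} Let $q=|\hat y-z|^2$. Then $\int q\,\nu=P$ and
\[
\hat y\cdot K(\hat y-z)=\tfrac12\big(q^{1-\frac\al2}+Q\,q^{-\frac\al2}\big).
\]
Since $q$ lies between $(1-|z|)^2$ and $(1+|z|)^2$, we have $q^2-2Pq+Q^2\le0$. Therefore $q^{-1}\le(2P-q)/Q^2$ and $\int q^{-1}\nu\le P/Q^2$. By the inequalities of Jensen and Young, and since $P+Q=2$,
\begin{equation}\label{sphere}
\int\hat y\cdot K(\hat y-z)\,\nu(\mathrm dy)\le\tfrac12Q^{-\frac\al2}\big(P^{1-\frac\al2}Q^{\frac\al2}+P^{\frac\al2}Q^{1-\frac\al2}\big)\le Q^{-\frac\al2}.
\end{equation}

\step{3. Points near the sphere} Let $h_0\in(0,1/2)$, and suppose that $h\le h_0$ and $\delta\le h_0$. If $\al\le1$, the left side of \eqref{eq:geom} is at most $3$, while $\kappa D(z)\ge(5h_0)^{-\al/2}$ by \eqref{escape}. If $\al>1$, the left side is at most $h^{1-\al}$. On the ball $B((1+2h)\hat z,h)$ we have $1-\phi(w)\ge\min(1,h/\delta)\ge h/h_0$ and $|w-z|\le4h$, so that $D(z)\ge c\,h^{1-\al}/h_0$. In both cases \eqref{eq:geom} holds once $h_0=h_0(d,\al)$ is small enough. We fix such an $h_0$.

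\step{4. The other points} If $h>h_0$, then $Q\in[h_0,1]$ and $|K(y-z)-K(\hat y-z)|\le Ch_0^{-\al}\delta$. By \eqref{sphere}, the left side of \eqref{eq:geom} is at most $Q^{-\al/2}+Ch_0^{-\al}\delta$. For $\delta$ small this is at most $(1+\eta)(Q+3\delta)^{-\al/2}$, and we conclude with \eqref{escape}.
\end{proof}

\begin{lem}[Flux estimate]\label{flux}
Let $\eta,\delta$ be as in Lemma~\ref{geom} and let $\tilde K\in C_c^\infty$ be a truncation of $K$. Let $\mu\ge0$ belong to $W^{k,1}$ for all $k$ and satisfy $\int\nabla\phi\,\mu=0$. Set
\[
S:=\int|y||\nabla\phi(y)|\,\mu(y)\dd y,\qquad \Eo:=\int_{|y|>1}|y|^{-\al}\mu(y)\dd y .
\]
Then
\[
\int\phi\,\big(I\mu+\lambda\divg((\tilde K*\mu)\mu)\big)\le-\big(1-(1+\eta)\kappa\lambda S\big)\int_{B_1}D\mu+C_\eta\,\Eo\,(1+\lambda\Eo+\lambda S).
\]
\end{lem}

\begin{proof}
Let $\tilde\phi=1+(1-|y|^2)/\delta$ in $B_1$ and $\tilde\phi=\phi$ elsewhere. Then $\tilde\phi\ge\phi$, and $\tilde\phi$ is $C^{1,1}$ with compact support. Let $I_\sigma$ be the operator $I$ restricted to jumps longer than $\sigma$. For $|y|>1$ we have $I_\sigma\phi(y)\le I_\sigma\tilde\phi(y)\le C_\eta|y|^{-\al}$. In $B_1$, $-I_\sigma\phi$ increases to $D$ as $\sigma\to0$. Hence
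\[
\int\phi\,I\mu=\lim_{\sigma\to0}\int\mu\,I_\sigma\phi\le-\int_{B_1}D\mu+C_\eta\Eo .
\]
In particular $\int_{B_1}D\mu$ is finite. The drift term is $\lambda$ times
\[
-\iint\nabla\phi(y)\cdot\tilde K(y-z)\,\mu(y)\mu(z)\dd y\dd z=\mathcal I_1+\mathcal I_2+\mathcal I_3,
\]
where the three terms correspond to $|z|<1$, to $z\in A:=\{1<|z|\le3\}$ and to $|z|>3$.

\noindent$\bullet$ \textit{Estimate of $\mathcal I_1$.} We have $-\nabla\phi=|\nabla\phi|\,\hat y$. For $|z|<1\le|y|$ we have $\hat y\cdot(y-z)\ge0$, so $\hat y\cdot\tilde K(y-z)\le\hat y\cdot K(y-z)$. The measure $|\nabla\phi|\mu$ has mass at most $S$ and, unless it vanishes, Lemma~\ref{geom} applies to it after normalization. Thus $\mathcal I_1\le(1+\eta)\kappa S\int_{B_1}D\mu$.

\noindent$\bullet$ \textit{Estimate of $\mathcal I_2$.} Almost everywhere, $\nabla\phi=\ind_A\nabla\tilde\phi$. Since $\tilde K$ is odd and $\al<2$,
\[
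\mathcal I_2=-\frac12\iint_{A\times A}(\nabla\tilde\phi(y)-\nabla\tilde\phi(z))\cdot\tilde K(y-z)\,\mu(y)\mu(z)\le C_\eta\,\mu(A)^2\le C_\eta\Eo^2 .
\]

\noindent$\bullet$ \textit{Estimate of $\mathcal I_3$.} As $\int\nabla\phi\,\mu=0$, we may replace $\tilde K(y-z)$ by $\tilde K(y-z)-\tilde K(-z)$. This is bounded by $C|y||z|^{-\al}$ when $|y|\le3/2$ and $|z|>3$. Thus $\mathcal I_3\le CS\Eo$.
\end{proof}

\begin{prop}[Mass of balls]\label{mass}
Let $\be=\al$ and $\kappa'>\kappa$. There is $\gamma=\gamma(d,\al,\kappa')\in(0,\al/2]$ such that, for all $0<a\le1/(\kappa'\lambda)$, $x\in\R^d$ and $t,r>0$,
\[
\rho_\e(t,B(x,r))\le V(t,r):=\frac a\gamma\ln\Big(1+\Big(\frac r{\ell(t)}\Big)^\gamma\Big),\qquad\text{where }\ \ell(t):=t^{\frac1\al}e^{-M_0/a}.
\]
\end{prop}

\begin{proof}
Define $\eta>0$ by $(1+\eta)^2\kappa=\kappa'$, take $\delta$ from Lemma~\ref{geom}, and set
\[
F(t,x,r):=\int\phi(y)\,r^d\rho_\e(t,x+ry)\dd y\ \ge\ \rho_\e(t,B(x,r)).
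\]
This function is $C^1$. Suppose that $F\ge V$ at some point with $t\le T$.

\step{1. First contact} If $r\ge t^{1/\al}$, then $V>a\ln(r/\ell)\ge M_0\ge F$. Moreover $F\le C_{\e,T}\,r^d$, $V(t,r)\ge V(T,r)$ and $\gamma<d$, so $F<V$ for $r$ smaller than some $r_0>0$. Finally $F\to0$ as $|x|\to\infty$, uniformly for $t\le T$ and $r\le T^{1/\al}$. The set $\{F\ge V,\ t\le T\}$ is therefore compact and contained in $\{r_0\le r<t^{1/\al}\}$.

Choose a point $(t,x,r)$ of this set with $t$ minimal. Then $F(t,\cdot,\cdot)\le V(t,\cdot)$ everywhere, and at the chosen point
\[
F=V,\qquad\nabla_xF=0,\qquad\partial_rF=\partial_rV,\qquad\partial_tF\ge\partial_tV .
\]
Let $\mu(y)=r^d\rho_\e(t,x+ry)$ and $w=(r/\ell(t))^\gamma$. In the notation of Lemma~\ref{flux}, the second and third conditions give
\begin{equation}\label{slope}
\int\nabla\phi\,\mu=0,\qquad S=r\partial_rV=\frac{aw}{1+w}\le\min(a,\gamma V).
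\end{equation}

\step{2. The mass outside the ball} For $|y|>1$ we have $\phi\le|y||\nabla\phi|$, so $\mu(B_1)\ge V-S$. For $R\ge1$,
\[
\mu(B_R)\le V(t,Rr)=V+\frac a\gamma\ln\Big(1+\frac{w}{1+w}(R^\gamma-1)\Big)\le V+S\,\frac{R^\gamma-1}\gamma\le V+\frac2\al SR^{\frac\al2},
\]
because $(R^\gamma-1)/\gamma$ increases with $\gamma$ and $\gamma\le\al/2$. It follows that
\[
\Eo=\al\int_1^\infty\mu(B_R\setminus B_1)\,R^{-1-\al}\dd R\le\Big(1+\frac4\al\Big)S .
\]

\step{3. Conclusion} By scaling, $r^\al\partial_tF$ is the quantity estimated in Lemma~\ref{flux}, with $\tilde K=r^{\al-1}K_\e(r\,\cdot)$. By \eqref{slope}, $(1+\eta)\kappa\lambda S\le1/(1+\eta)$. We also have $\partial_tV=-S/(\al t)$ and $r^\al\le t$. Therefore
\[
-\frac S\al\le r^\al\partial_tV\le r^\al\partial_tF\le-\frac{\eta}{3\kappa(1+\eta)}(V-S)+C_\eta S .
\]
Hence $V\le C'_\eta S\le C'_\eta\gamma V$, where $C'_\eta$ depends only on $d,\al,\eta$. This is impossible if $\gamma<1/C_\eta'$.
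\end{proof}

We now pass to a pointwise bound. As in \cite{CV}, we use a nonlinear lower bound on the dissipation at a maximum point.

\begin{prop}[$L^\infty$ estimate]\label{sup}
If $\be\le\al$, then $\rho_\e$ satisfies the estimates of Theorem~\ref{thm2}, with constants independent of $\e$.
\end{prop}

\begin{proof}
Estimate \eqref{balls} follows from Proposition~\ref{mass} with $a=1/(\kappa'\lambda)$, since $\ln(1+w)\le\ln2+(\ln w)_+$. For the other two, we show that $\rho_\e(t)<N(t)$ when the constant $A$ is large, where
\begin{align*}
N(t)&:=AM_0\big(t^{-\frac d\al}+(\lambda M_0)^{\frac d{\al-\be}}\big)&&\text{if }\be<\al,\\
N(t)&:=A\,a\,\ell(t)^{-d},\quad a:=\min\big(M_0,1/(\kappa'\lambda)\big),&&\text{if }\be=\al .
\end{align*}
This gives \eqref{sub}. It also gives \eqref{crit}, because $a\le M_0$ and $M_0/a\le1+\kappa'\lambda M_0$.

Suppose the claim fails. Then there are a first time $t>0$ and a maximum point $x$ of $\rho=\rho_\e(t)$ at which $\rho(x)=N=N(t)$ and $\partial_t\rho_\e\ge N'\ge-dN/(\al t)$. Put $m(r)=\rho(B(x,r))$ and
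\[
\mathcal D:=-I\rho(x)=c_{d,\al}\int\frac{N-\rho(x-z)}{|z|^{d+\al}}\dd z .
\]
At this point, \eqref{reg} reads $\partial_t\rho_\e=-\mathcal D+\lambda N(\divg K_\e*\rho)(x)$. For $s>0$, split $K_\e=\chi_sK_\e+(1-\chi_s)K_\e$. The divergence of the first part has integral zero, so
\begin{align*}
(\divg K_\e*\rho)(x)&\le C\int_{|z|\le2s}\frac{N-\rho(x-z)}{|z|^\be}\dd z+C\int_{|z|\ge s}\frac{\rho(x-z)}{|z|^\be}\dd z\\
&\le Cs^{d+\al-\be}\,\mathcal D+C\int_s^\infty\frac{m(r)}{r^{1+\be}}\dd r .
\end{align*}
Moreover $\mathcal D\ge c_{d,\al}s^{-d-\al}(N|B_s|-m(s))$, which is at least $cNs^{-\al}$ if $m(s)\le N|B_s|/2$. Consequently there is $c_0=c_0(d,\al,\be)>0$ such that we reach a contradiction as soon as some $s$ satisfies
\begin{equation}\label{four}
m(s)\le\frac{N|B_s|}2,\qquad\lambda Ns^{d+\al-\be}\le c_0,\qquad\lambda s^\al\!\int_s^\infty\frac{m(r)}{r^{1+\be}}\dd r\le c_0,\qquad s^\al\le c_0t .
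\end{equation}

If $\be<\al$, define $s$ by $N|B_s|=2M_0$. Then $s^\al\le CA^{-\al/d}t$ and $\lambda M_0s^{\al-\be}\le CA^{-(\al-\be)/d}$. Since $m\le M_0$, \eqref{four} holds for $A$ large.

If $\be=\al$, define $s$ by $Ns^d=c_0\kappa a$. The second condition holds because $\kappa\lambda a\le1$. We have $s/\ell=(c_0\kappa/A)^{1/d}$ and $\ell^\al\le t$. Proposition~\ref{mass} gives $m(r)\le\frac a\gamma(r/\ell)^\gamma$ with $\gamma\le\al/2$. The three other conditions therefore hold for $A$ large, depending only on $d,\al,\kappa'$.
\end{proof}

\subsection{Tightness, coupling and duality}

In this subsection $Z$ is the $\al$-stable process generated by $I$. A prime denotes an independent copy, and $\E'$ the expectation with respect to it.

\begin{prop}[Existence]\label{exist}
Let $(\al,\be)\in(0,2)^2$ and $\rho^\init\in\M_{(1-\be)_+}$. Along a sequence $\e\to0$, $\rho_\e(t)$ converges narrowly, for every $t$, to a global weak solution. This solution is radial if $\rho^\init$ is radial.
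\end{prop}

\begin{proof}
The last assertion holds because $\rho_\e$ is then radial.

\step{1. Case $\be\ge1$} Define $H^\e_\varphi$ as $H_\varphi$, with $K_\e$ in place of $K$. We have $|I\chi_R|\le CR^{-\al}$ and $|H^\e_{\chi_R}|\le CR^{-\be}$. Testing \eqref{reg} with $\chi_R$ shows that the $\rho_\e(t)$ are tight, uniformly for bounded $t$. For $\varphi\in C_c^\infty$, the functions $t\mapsto\int\varphi\rho_\e(t)$ are uniformly Lipschitz. Ascoli's theorem gives a narrowly continuous limit. Since $H^\e_\varphi\to H_\varphi$ boundedly and locally uniformly, the limit satisfies \eqref{weak}.

\step{2. Case $\be<1$: a reflection coupling} The moment of order $1-\be$ is not propagated when $\al+\be\le1$, so we use the symmetry of the noise instead. Fix $T>0$. Constants may now depend on $T,\lambda,\rho^\init$, but not on $\e$. Let $\xi$ and $X_0$ be independent of $Z$, with laws $\rho^\init/M_0$ and $\rho_\e(0)/M_0$, and with $|X_0-\xi|\le1$. With $u_\e=K_\e*\rho_\e$, solve
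\[
X_t=X_0-\lambda\int_0^tu_\e(s,X_s)\dd s+Z_t,\qquad Y_t=-X_0+\lambda\int_0^tu_\e(s,-Y_s)\dd s+Z_t .
\]
As $-Z$ has the law of $Z$, both $X_t$ and $-Y_t$ have law $\rho_\e(t)/M_0$. Thus $W=X-Y$ satisfies
\[
\dot W=-\lambda M_0\,\E'\big[K_\e(X-X')-K_\e(Y-Y')\big].
\]
The function $g(t)=\E|W_t|^{1-\be}$ is locally bounded because $u_\e$ is bounded. By \eqref{holder}, $|\dot W|\le C(1+|W|+g)$, so $|W_t|\le C(\weight\xi+\int_0^tg)$. This implies $g(t)\le C(1+\int_0^tg)$. By Gronwall's lemma $g\le C$, and so $|W_t|\le C\weight\xi$ on $[0,T]$.

For every bounded truncation $\tilde K$, oddness gives
\begin{equation}\label{odd}
(\tilde K*\rho_\e(t))(0)=\frac{M_0}2\,\E\big[\tilde K(Y_t)-\tilde K(X_t)\big].
\end{equation}
With $\tilde K=K_\e$ and \eqref{holder}, we obtain $|u_\e(t,0)|\le C$, hence $|u_\e(t,x)|\le C\weight x^{1-\be}$. By Gronwall's lemma again,
\[
|X_t|+|Y_t|\le\Lambda:=C\big(\weight\xi+\sup\nolimits_{[0,T]}|Z|\big).
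\]
This gives tightness. As in Step 1, we extract a narrowly continuous limit $\rho$.

\step{3. Case $\be<1$: the limit of the drift} Taking $\tilde K=(1-\chi_R)K_\e$ in \eqref{odd}, we get
\[
\big|u_\e(t,0)-((\chi_RK_\e)*\rho_\e(t))(0)\big|\le C\,\E\big[\weight\xi^{1-\be}\ind_{\Lambda\ge R}\big].
\]
The right side is independent of $\e$ and tends to $0$ as $R\to\infty$. For fixed $R$, $\chi_RK_\e\to\chi_RK$ uniformly. Hence $\lim_\e u_\e(t,0)$ and $\lim_R((\chi_RK)*\rho(t))(0)$ both exist, are equal, and are bounded on $[0,T]$. Next,
\[
u_\e(t,x)-u_\e(t,0)=\int\big(K_\e(x-y)+K_\e(y)\big)\rho_\e(t,\mathrm dy),
\]
and the integrand converges boundedly and locally uniformly in $y$. By \eqref{incr} and \eqref{holder}, $u_\e(t)\to K*\rho(t)$ locally uniformly. We can therefore pass to the limit and obtain \eqref{weak}.
\end{proof}

When $\be\le1$, $K$ is a subgradient of the convex function $|x|^{2-\be}/(2-\be)$, so it is monotone. Uniqueness then follows from the classical coupling for convex potentials (see for instance \cite{Ma}), once the heavy tails are dealt with. We use the following case of the superposition principle of R\"ockner, Xie and Zhang \cite{RXZ}.

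\smallskip
\textit{Let $b$ be a Borel vector field on $[0,T]\times\R^d$ with $|b|\le C\weight x$. Let $(\mu_t)$ be a narrowly continuous curve of probability measures solving $\partial_t\mu+\divg(b\mu)=I\mu$ in the sense of distributions. Then the martingale problem for $I+b\cdot\nabla$ has a solution $X$ with marginals $\mu_t$.}
\smallskip

\noindent In this situation $X_t-X_0-\int_0^tb(s,X_s)\dd s$ is an $\al$-stable process in the filtration of $X$, and in particular it is independent of $X_0$.

\begin{prop}[Uniqueness for $\be\le1$]\label{uniq1}
If $\be\le1$, two weak solutions with the same initial condition $\rho^\init\in\M_{1-\be}$ coincide.
\end{prop}

\begin{proof}
We work on a compact time interval, and constants may depend on it, on $\lambda$ and on the two solutions $\rho_1,\rho_2$. By \eqref{incr}, the fields $u_i=K*\rho_i$ are monotone and $|u_i|\le C\weight x^{1-\be}$. Apply the superposition principle to each solution, and glue the two laws along their common marginal, the law of $(X_0,Z)$. We obtain processes with marginals $\rho_1/M_0$ and $\rho_2/M_0$ such that
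\[
X_t=X_0-\lambda\int_0^tu_1(s,X_s)\dd s+Z_t,\qquad Y_t=X_0-\lambda\int_0^tu_2(s,Y_s)\dd s+Z_t .
\]
Let $W=X-Y$. The monotonicity of $u_1$ gives
\begin{equation}\label{W}
|W_t|\le\lambda\int_0^t|u_1-u_2|(s,Y_s)\dd s .
\end{equation}

\step{1. The difference $u_1-u_2$ is bounded} This is clear if $\be=1$. Let $\be<1$ and $k=\min(1-\be,\al/2)$. Since $|Y_t|\le C(\weight{X_0}+\sup|Z|)$, we have $\E\weight{Y_t}^k\le C$. It suffices to prove that, for $p\in(0,1]$,
\begin{equation}\label{boot}
|u_1-u_2|\le C\weight x^p\quad\Longrightarrow\quad|u_1-u_2|\le C\weight x^{(p-k)_+},
\end{equation}
and to iterate this finitely many times.

Fix $x$ and put $R=\weight x$, $G(y)=K(x-y)+K(y)$ and $g(y)=\weight{y/R}^{-1}$. Then
\begin{equation}\label{G}
|G(y)-G(z)|\le C(1+|y-z|)\,g(y).
\end{equation}
Indeed, for $|y|\le4R$ this follows from \eqref{holder}. For $|y|>4R$ and $|y-z|\ge|y|/2$, it follows from $|G|\le CR$. In the remaining case, $|\nabla G|\le CR|y|^{-1-\be}$ on the segment $[y,z]$.

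Splitting the integral at jumps of length $\weight y/2$, one sees that $I\weight y^{-1}\le C\weight y^{-1}$. Hence $Ig-\lambda u_2\cdot\nabla g\le Cg$, uniformly in $R\ge1$. By It\^o's formula, $e^{-Ct}g(Y_t)$ is a supermartingale in the filtration of $Y$. Using \eqref{incr}, \eqref{G} and \eqref{W}, we deduce
\begin{align*}
|u_1-u_2|(t,x)&\le C+M_0\,\E|G(X_t)-G(Y_t)|\\
&\le C+C\int_0^t\E\big[\weight{Y_s}^pg(Y_t)\big]\dd s\le C+C\int_0^t\E\big[\weight{Y_s}^pg(Y_s)\big]\dd s .
\end{align*}
Since $\weight y^pg(y)\le CR^{(p-k)_+}\weight y^k$, this proves \eqref{boot}.

\step{2. Contraction} By Step 1 and \eqref{W}, $W$ is bounded. Thanks to \eqref{holder}, we may let $R\to\infty$ under the expectation in the definition of $u_1(X)-u_2(Y)$. This gives $\dot W=-\lambda M_0\E'[K(X-X')-K(Y-Y')]$. By symmetry and monotonicity,
\[
\frac{\mathrm d}{\mathrm dt}\E|W|^2=-\lambda M_0\,\E\big[\big(K(X-X')-K(Y-Y')\big)\cdot\big((X-X')-(Y-Y')\big)\big]\le0 .
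\]
Hence $W=0$.
\end{proof}

\begin{prop}[Local uniqueness for $\be>1$]\label{uniq2}
Let $1<\be\le\al<2$. There is $m_*=m_*(d,\al)>0$ with the following property. Suppose that $\be<\al$, or that $\lambda\rho^\init(\{x\})<m_*$ for all $x$. Then two weak solutions issued from $\rho^\init\in\M$ coincide on some interval $[0,\tau]$ with $\tau>0$.
\end{prop}

\begin{proof}
Let $w=\rho_1-\rho_2$, $\bar\rho=(\rho_1+\rho_2)/2$ and $\mathcal T_t\varphi(y)=\int H_\varphi(x,y)\bar\rho(t,\mathrm dx)$. Since $H_\varphi$ is symmetric, $N_\varphi(\rho_1)-N_\varphi(\rho_2)=\int\mathcal T_t\varphi\,w$. Let $\theta=\frac12\min(\be-1,2-\al)$, and let $\|\cdot\|_s$ be the norm of the H\"older space $C_b^s$.

\step{1. The operator $\mathcal T_t$} We have $|H_\varphi|\le\|\varphi\|_\be$. With $h=|y-z|$, we also have
\[
|H_\varphi(x,y)-H_\varphi(x,z)|\le C\|\varphi\|_{\be+\theta}\,h^\theta .
\]
For $|x-y|\le2h$, this follows from $|H_\varphi(x,y)|\le\|\varphi\|_{\be+\theta}|x-y|^\theta$. For $|x-y|>2h$, the left side is at most $C\|\varphi\|_{\be+\theta}\big(h|x-y|^{\theta-1}+|x-y|^{1-\be}h^{\be+\theta-1}\big)$. If $|x-y|\ge r\ge2h$, the left side is also at most $C_r\|\varphi\|_\be h^\theta$, because $\theta<\be-1$. Splitting the integral in $x$ at $|x-y|=r$, and using the bound on $|H_\varphi|$ when $2h>r$, we obtain for $t\le\tau$
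\begin{equation}\label{T}
\|\mathcal T_t\varphi\|_\theta\le Cm\|\varphi\|_{\be+\theta}+C_rM_0\|\varphi\|_\be,\qquad m:=\sup_{t\le\tau,\ y\in\R^d}\bar\rho(t,B(y,r)).
\end{equation}

\step{2. Duality} Let $\tau\le1$, and let $\mathcal X$ be the space of Borel functions $f$ on $[0,\tau]\times\R^d$ such that $\|f\|:=\sup_t\|f(t)\|_\theta$ is finite. For $f\in\mathcal X$ put
\[
\varphi(t)=\int_t^\tau e^{(s-t)I}f(s)\dd s,\qquad\mathcal Af(t)=\lambda\mathcal T_t\varphi(t),\qquad J(f)=\int_0^\tau\!\!\int f(t)\,w(t)\dd t .
\]
By scaling of the stable kernel,
\begin{equation}\label{heat}
\|\nabla^je^{\sigma I}\psi\|_{L^\infty}\le C\sigma^{\frac{\theta-j}\al}\|\psi\|_\theta,\qquad j=1,2 .
\end{equation}
To bound an increment of $\nabla\varphi(t)$ over a distance $h$, use $j=1$ for $s-t<h^\al$ and $j=2$ otherwise. As $1<\al+\theta<2$, this gives the Schauder estimate $\|\varphi(t)\|_{\al+\theta}\le C\|f\|$. Interpolating with $\|\varphi(t)\|_{L^\infty}\le\tau\|f\|$ and using \eqref{T}, we get
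\begin{equation}\label{A}
\|\mathcal A\|_{\mathcal X\to\mathcal X}\le C_1\lambda m\,\tau^{\frac{\al-\be}{\al+\theta}}+C_r\lambda M_0\,\tau^{\frac{\al+\theta-\be}{\al+\theta}},\qquad C_1=C_1(d,\al,\be).
\end{equation}

By a cutoff, \eqref{weak} extends to test functions in $C_b^\infty$. Testing with $e^{(s-t)I}\psi$ yields, for $\psi\in C_b^\infty$,
\[
\int\psi\,w(s)=-\lambda\int_0^s\!\!\int\mathcal T_t\big(e^{(s-t)I}\psi\big)\,w(t)\dd t .
\]
By \eqref{heat}, $|\mathcal T_t(e^{\sigma I}\psi)|\le CM_0\sigma^{(\theta-\be)/\al}\|\psi\|_\theta$, which is integrable at $\sigma=0$. The identity therefore extends to $\psi\in C_b^\theta$ by mollification. Taking $\psi=f(s)$ and using Fubini's theorem, we find $J=-J\circ\mathcal A$. Since $J$ is a bounded linear form on $\mathcal X$, it vanishes if $\|\mathcal A\|<1$, and then $w=0$ on $[0,\tau]$.

\step{3. Choice of $r$ and $\tau$} If $\be<\al$, take $r=1$ and $\tau$ small in \eqref{A}. If $\be=\al$, let $m_*=1/(2C_1)$. Then $\lambda m\le m_*$ for $r$ and $\tau$ small. Otherwise there would be $t_n\to0$ and $y_n$ with $\lambda\bar\rho(t_n,B(y_n,1/n))>m_*$. By tightness a subsequence of $y_n$ would converge to some $y$, and narrow continuity would give $\lambda\rho^\init(\{y\})\ge m_*$. Fixing such an $r$ and decreasing $\tau$, we get $\|\mathcal A\|<1$.
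\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm1} and~\ref{thm2}}]
Let $\rho^\star$ be a solution given by Proposition~\ref{exist}. By Proposition~\ref{sup} and lower semicontinuity, it satisfies the estimates of Theorem~\ref{thm2}. Let $\rho$ be any weak solution on $[0,T)$ with the same initial condition.

\step{1. Uniqueness} If $\be\le1$, then $\rho=\rho^\star$ by Proposition~\ref{uniq1}. Suppose that $\be>1$ and that $\rho^\init$ satisfies the assumption of Proposition~\ref{uniq2}. For $t>0$, $\rho^\star(t)$ has no atom, so it satisfies this assumption too. The set of times up to which $\rho=\rho^\star$ is thus both open and closed in $[0,T)$, and $\rho=\rho^\star$.

\step{2. Large atoms} It remains to prove the estimates for $\rho$ when $\be=\al>1$ and $\rho^\init$ is arbitrary. For $\sigma\in(0,1)$ let $\psi_\sigma(x)=\chi(x)(\sigma^2+|x|^2)^{\al/2}$. These functions are bounded in $C_b^\al$, so $|H_{\psi_\sigma(\cdot-z)}|\le C$. They are convex in $B_1$ and uniformly smooth away from the origin, so $I\psi_\sigma\ge-C$. By Fatou's lemma and the divergence of $\int_{B_1}|x|^{-d}\dd x$, we have $I\psi_\sigma(0)\to\infty$ as $\sigma\to0$. Using \eqref{weak} in each variable, we find
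\[
\frac{\mathrm d}{\mathrm dt}\iint\psi_\sigma(x-z)\rho(\mathrm dx)\rho(\mathrm dz)\ge2I\psi_\sigma(0)\sum_x\rho(t,\{x\})^2-C(M_0^2+\lambda M_0^3).
\]
Integrating in time and letting $\sigma\to0$, we see that $\rho(s)$ has no atom for almost every $s$. For such an $s$, Step 1 applies to $\rho(s+\cdot)$. Hence $\rho(t)$ satisfies \eqref{crit} and \eqref{balls} with $t-s$ in place of $t$ on the right side. We conclude by letting $s\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

We first bound from below the attraction exerted by a radial measure. We shall also use that, by symmetry, every $\nu\in\M$ satisfies
\begin{equation}\label{half}
\int\nu(\bar B_{|y|})\,\nu(\mathrm dy)\ge\tfrac12\,\nu(\R^d)^2 .
\end{equation}

\begin{lem}\label{radial}
Let $\be\le d$ and let $\mu\in\M$ be radial. There is a function $U$ on $(0,\infty)$ such that $N_\varphi(\mu)=\int_{x\ne0}(\hat x\cdot\nabla\varphi)\,U(|x|)\,\mu(\mathrm dx)$ for all radial $\varphi\in C_c^\infty$. For $r>0$ and $\sigma\in(0,1)$, it satisfies
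\[
U(r)\ge\frac18\,r^{1-\be}\mu(\bar B_r),\qquad U(r)\ge\frac{1-\sigma}{(1+\sigma)^2}\,r^{1-\be}\mu(B_{\sigma r}).
\]
\end{lem}

\begin{proof}
For $|x|=r$, let $k(r,s)$ be the mean of $\hat x\cdot K(x-z)$ over $|z|=s$, and let $U(r)=\int k(r,|z|)\mu(\mathrm dz)$. If $\be\le1$, the formula for $N_\varphi$ follows from \eqref{incr}, since $K*\mu(0)=0$. If $\be>1$, then $d\ge2$ and the mean of $|K(x-z)|$ over $|z|=s$ is at most $Cr^{1-\be}$. As $|\nabla\varphi(x)|\le C_\varphi|x|$, the two halves of $H_\varphi$ are then separately integrable, and the formula holds again.

If $s>r$, then $k(r,s)$ is the mean flux of $K(\cdot-z)$ through $\partial B_r$. It is nonnegative because $\divg K=(d-\be)|x|^{-\be}\ge0$ away from the origin. If $s\le r$, then $\hat x\cdot K(x-z)$ is nonnegative, and it is at least $2^{-\be}r^{1-\be}$ when $z\cdot x\le0$. If $s\le\sigma r$, it is at least $(1-\sigma)(1+\sigma)^{-\be}r^{1-\be}$. The two bounds follow since $\be<2$.
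\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm3}}]
$\bullet$ \textit{\textbf{Case $\be=\al$.}} Replacing $\rho$ by $\lambda\rho$ and using \eqref{scaling}, we may assume that $\lambda=1$ and prove \eqref{law} at time $1$. Fix $\eta\in(0,1/2)$ and a smooth radial nonincreasing $\zeta$ with $\ind_{B_1}\le\zeta\le\ind_{B_{1+\eta}}$.

The function $I\zeta$ is continuous, and it is positive where $\zeta=0$. Hence $I\zeta\ge-C_\eta\zeta$. Moreover $I\zeta(0)\ge-1/\kappa$, so there is $\sigma\in(0,\eta)$ such that $I\zeta\ge-(1+\eta)/\kappa$ on $B_\sigma$.

\step{1. Differential inequalities} Let $F(t,r)=\int\zeta(x/r)\rho(t,\mathrm dx)$. Let $\mu$ be the image of $\rho(t)$ under $x\mapsto x/r$, and let $\nu=|y||\nabla\zeta|\mu$. The mass of $\nu$ is $S:=r\partial_rF$. Since $\rho$ is radial and narrowly continuous, the integrand in \eqref{weak} is continuous in time. So $F$ is $C^1$ in $t$, and Lemma~\ref{radial} gives
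\[
r^\al\partial_tF=\int I\zeta\,\mu+\int\frac{U(|y|)}{|y|}\,\nu(\mathrm dy).
\]
We have $\nu\le C_\eta\mu$. The first bound on $U$ and \eqref{half} yield
\begin{equation}\label{low1}
r^\al\partial_tF\ge c_\eta S^2-C_\eta F .
\end{equation}
By the second bound on $U$, the last integral is at least $(1-\eta)(1+\eta)^{-4}S\mu(B_\sigma)$. Therefore
\begin{equation}\label{low2}
r^\al\partial_tF\ge\frac\eta\kappa\,\mu(B_\sigma)-C_\eta\big(F-\mu(B_\sigma)\big)\qquad\text{if }\ S\ge b:=\frac{(1+\eta)^6}{(1-\eta)\kappa}.
\end{equation}
Since $F(0,r)=M_0$, \eqref{low1} gives $F\ge M_0e^{-C_\eta r^{-\al}}>0$ for $t\le1$. We can thus fix $R=R_\eta\ge1$ such that $F(t,R)>(1-\eta)M_0$ for $t\le1$.

\step{2. A lower barrier} Let $A\ge b$ be a large constant. Let $h$ be a Lipschitz nonincreasing function, equal to $A$ on $(-\infty,A^{3/2}]$ and to $b$ on $[A^{3/2}+1,\infty)$. Define $v$ on $(0,R]$ by
\[
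rv'(r)=h(v(r)),\qquad v(R)=(1-\eta)M_0 .
\]
We claim that $F>v$ on $[0,1]\times(0,R]$. This holds for $t=0$, for $r=R$, and for small $r$, where $v\le0$. If the claim fails, there is a first contact point $(t,r)$, with $t>0$ and $r<R$. There $F=v$, $S=h(F)\ge b$ and $\partial_tF\le0$. Moreover
\[
\mu(B_\sigma)\ge F(t,\sigma r/2)\ge v(\sigma r/2)\ge F-A\ln(2/\sigma).
\]
If $F\le A^{3/2}$, then $S=A$ and \eqref{low1} gives $r^\al\partial_tF\ge c_\eta A^2-C_\eta A^{3/2}$. If $F>A^{3/2}$, then \eqref{low2} gives $r^\al\partial_tF\ge\frac\eta\kappa A^{3/2}-C_\eta A$. Both quantities are positive for $A=A_\eta$ large. This contradiction proves the claim.

\step{3. Conclusion} We have $v(r)=(1-\eta)M_0-b\ln(R/r)$ as long as this number exceeds $A^{3/2}+1$. Hence, for all $r\le R$,
\[
\rho(1,B_{2r})\ge F(1,r)\ge(1-\eta)M_0-b\ln(R/r)-A^{3/2}-1 .
\]
Take $2r=e^{-s\kappa M_0}$, divide by $M_0$, and let $M_0\to\infty$ and then $\eta\to0$. Since $b\kappa\to1$, the lower limit of the first quantity in \eqref{law} is at least $(1-s)_+$. The matching upper bound follows from \eqref{balls} by letting $\kappa'\to\kappa$.

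For $s<1$ and $M_0$ large, dividing the mass of the ball by its volume now gives
\[
\|\rho(1)\|_{L^\infty}\ge c\,(1-s)\,M_0\,e^{ds\kappa M_0}.
\]
Letting $s\to1$ and using \eqref{crit}, we obtain the second limit in \eqref{law}.

\medskip
\noindent$\bullet$ \textit{\textbf{Case $\be>\al$.}} Suppose that $\rho(t,\{0\})=0$ for almost every $t$. Let $\Theta$ be smooth and nondecreasing, with $\Theta(s)=s$ on $[0,2]$ and $\Theta$ constant on $[3,\infty)$. For $\sigma\in[0,1]$, set $\psi_\sigma(x)=\Theta\big((\sigma^2+|x|^2)^{\be/2}\big)$. Uniformly in $\sigma$,
\[
|\psi_\sigma(x+z)+\psi_\sigma(x-z)-2\psi_\sigma(x)|\le C\min(|z|^\be,1).
\]
As $\be>\al$, this gives $|I\psi_\sigma|\le C_2$ with $C_2=C_2(d,\al,\be)$.

For $\sigma>0$, $\psi_\sigma$ is a test function up to an additive constant, and it is radially nondecreasing. By Lemma~\ref{radial}, Fatou's lemma and \eqref{half}, for almost every $t$,
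\[
\liminf_{\sigma\to0}N_{\psi_\sigma}(\rho)\ge\frac\be8\int_{B_1}\rho(\bar B_{|x|})\,\rho(\mathrm dx)\ge\frac\be{16}\,\rho(B_1)^2 .
\]
The function $Y(t)=\int\psi_0\,\rho(t)$ is continuous and nonnegative, and $\rho(B_1)\ge M_0-Y$. Since $N_{\psi_\sigma}(\rho)\ge0$, Fatou's lemma in \eqref{weak} gives
\[
Y(t)\le Y(0)+\int_0^t\Big(C_2M_0-\frac{\lambda\be}{16}\big(M_0-Y(s)\big)_+^2\Big)\dd s .
\]
By \eqref{scaling}, with $L$ a constant multiple of $(\lambda M_0)^{1/(\be-\al)}$, we may assume that $\lambda\be M_0=128\,C_2$. If $c$ is small enough, the assumption on the support then gives $Y(0)\le M_0/4$. As long as $Y\le M_0/2$, the integrand above is at most $-C_2M_0$. Thus $Y(t)\le M_0/4-C_2M_0t$ for all $t\ge0$, which contradicts $Y\ge0$.
\end{proof}

\end{document}
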